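\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fW}{\mathfrak W}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
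\title[Semisimple FJRW theory of Brieskorn--Pham polynomials]{Semisimple FJRW theory of Brieskorn--Pham polynomials with any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Brieskorn--Pham polynomials have a semisimple Fan--Jarvis--Ruan--Witten theory for the minimal admissible group $\la J\ra$, and more generally for any group generated by $J$ and reflections. The theory is semisimple if and only if its state space is of Hodge--Tate type, and we list all such pairs. Four entries of the list are not semisimple at any narrow point. We treat them using Weyl group symmetry and a genus-$0$ $9$-point correlator with eight broad insertions. It follows that the Landau--Ginzburg Dubrovin conjecture holds for every Brieskorn--Pham polynomial with such a group.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

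\section{Introduction}

\subsection{Semisimplicity and exceptional collections}
Dubrovin \cite{Dub} predicted that the quantum cohomology of a Fano manifold is generically semisimple exactly when its derived category has a full exceptional collection. Semisimplicity is useful because it determines the higher genus invariants from those of genus zero \cite{Giv,Tel}. It is also restrictive: Hertling, Manin and Teleman \cite{HMT} showed that it forces all cohomology to be of type $(p,p)$.

The same questions arise for Landau--Ginzburg (LG) models. Let $W:\C^N\to\C$ be a nondegenerate quasihomogeneous polynomial with weights $q_i$ and central charge $\widehat c=\sum(1-2q_i)$. A subgroup $G$ of its diagonal symmetry group $G_W$ is \emph{admissible} if it contains $J=(e^{2\pi\sqrt{-1}q_i})_i$. Fan, Jarvis and Ruan \cite{FJR1,FJR} attach to $(W,G)$ a cohomological field theory, and hence a formal Dubrovin--Frobenius manifold on a state space $\cH=\cH_{W,G}$. We call this FJRW theory \emph{semisimple} if the quantum product $\star_\bt$ is semisimple at the generic point. Let $\MF(W,G)$ be the category of graded $G$-equivariant matrix factorizations of $W$.

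\begin{conjecture}[see {\cite[Conjecture 1.1]{FHS}}]\label{conj}
The FJRW theory of $(W,G)$ is semisimple if and only if $\MF(W,G)$ has a full exceptional collection of length $\dim\cH$.
\end{conjecture}

\subsection{Earlier results}
For invertible $W$ with no variable of weight $\frac12$ and $G=G_W$, semisimplicity follows from the mirror theorem of He, Li, Shen and Webb \cite{HLSW}. Smaller groups are harder, because they have more broad classes. Francis, He and Shen \cite{FHS} proved semisimplicity for invertible polynomials in at most two variables with $\widehat c<1$, and for $(x_1^{a_1}+x_2^{a_2},\la J\ra)$. Recently He and Li \cite{HL} treated $x_1^{a_1}+x_2^{a_2}$ with every admissible group, in the Polishchuk--Vaintrob version of the theory. Both papers compute a quantum Euler class \cite{Abr} along a narrow direction. It is observed in \cite{FHS} that semisimple and non-semisimple examples both occur when $N=3$.

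\subsection{Main result}
Let $W=x_1^{a_1}+\dots+x_N^{a_N}$ with $a_i\ge2$. A \emph{reflection} is an element of $G_W$ that moves exactly one variable. We consider groups $G$ generated by $J$ and reflections. These include $\la J\ra$ and $G_W$, and for $N\le2$ they include every admissible group.

Let $m_i$ be the order of the subgroup of $G$ fixing all variables other than $x_i$. Put $b_i=a_i/m_i$, and call $i$ \emph{marked} if $m_i>1$. For $G=\la J\ra$ we have $b_i=\gcd(a_i,\lcm_{j\ne i}a_j)$.

If $a_i=a_j=2$ and $G$ acts on $x_i$ and $x_j$ by the same character, we may delete both variables and replace $G$ by its image (Lemma \ref{reduce}). Repeating this gives a \emph{reduced} pair. For a reduced pair, join $i$ and $j$ when $\gcd(b_i,b_j)>1$. By the Chinese remainder theorem, $(W,G)$ is the direct sum of the pairs given by the connected components of this graph. We call these its \emph{blocks}.

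\begin{table}[ht]
\caption{The semisimple blocks. In the last six rows $G=\la J\ra$, and $k\ge1$.}\label{list}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}\hline
Type&$(b_i)$&$W$\\\hline
I&$(1)$&$x^a$\\
II&$(2,\dots,2)$&$\sum x_i^{2m_i}$\\
III&$(b,b)$, $b\ge3$&$x_1^{bm_1}+x_2^{bm_2}$\\\hline
$P_3$&$(3,3,3,3)$&$x^3+y^3+z^3+w^3$\\
$P_2$&$(2,4,4,4)$&$x^2+y^4+z^4+w^4$\\
$P_1$&$(2,3,6,6)$&$x^2+y^3+z^6+w^6$\\
$cD_4$&$(2,3,3,6)$&$x^2+y^3+z^3+w^{6k}$\\
$cE_6$&$(2,3,4,12)$&$x^2+y^3+z^4+w^{12k}$\\
$cE_8$&$(2,3,5,30)$&$x^2+y^3+z^5+w^{30k}$\\\hline
\end{tabular}
\end{table}

Each broad sector of $\cH$ is the $G$-invariant primitive cohomology of a weighted hypersurface. We say that $\cH$ is \emph{Hodge--Tate} if these Hodge structures contain only classes of type $(p,p)$. Let $\cH_+$ be the span of the even classes of degree less than $1$. The product $\star_\bt$ depends polynomially on $\bt\in\cH_+$.

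\begin{theorem}\label{main}
Let $W$ be a Brieskorn--Pham polynomial in any number of variables, and let $G$ be generated by $J$ and reflections. The following are equivalent.
\begin{enumerate}
\item The FJRW theory of $(W,G)$ is semisimple.
\item The algebra $(\cH,\star_\bt)$ is semisimple for general $\bt\in\cH_+$.
\item The state space is Hodge--Tate.
\item Every block of the reduced pair appears in Table \ref{list}.
\end{enumerate}
\end{theorem}

By deformation invariance, the theorem applies to every nondegenerate $G$-invariant polynomial with weights $1/a_i$, invertible or not. For example, a form of degree $d$ in $N$ variables has semisimple theory for $\la J\ra$ exactly when $d=2$, or $N\le2$, or $(d,N)=(3,4)$.

Necessity is proved in Section \ref{sec-obs}, from the finiteness of monodromy. Types I, II, III, $P_3$ and $cD_4$ follow from known mirror theorems in Section \ref{sec-fjrw}. The main work concerns $P_2$, $P_1$, $cE_6$ and $cE_8$. For these no narrow point is semisimple (Lemma \ref{weyl}), so the method of \cite{FHS,HL} cannot apply. In Section \ref{sec-weyl} we show that the theory is semisimple unless its Weyl group symmetry extends to an orthogonal group, and we exclude that possibility. For $cE_8$ this needs a $9$-point correlator, which we study in Section \ref{sec-nine}. Combining monodromy with the WDVV equations is an idea from Hu's work on complete intersections \cite{Hu}.

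\begin{remark}
Some hypothesis on $G$ is needed. Example \ref{counter} gives a Brieskorn--Pham pair that is Hodge--Tate and not semisimple. We do not classify the semisimple pairs for arbitrary admissible groups, nor do we settle Conjecture \ref{conj} for them.
\end{remark}

\subsection{Applications of Theorem \ref{main}}
\subsubsection{Dubrovin conjecture}
The blocks in Table \ref{list} have full exceptional collections, as we check in Section \ref{sec-exc}. This leads to the following.

\begin{corollary}\label{cor-dub}
Conjecture \ref{conj} holds for every Brieskorn--Pham polynomial and every group generated by $J$ and reflections.
\end{corollary}

\subsubsection{Virasoro constraints}
Semisimplicity implies the Virasoro constraints by \cite{Giv,Tel}; see \cite[Section 3]{HS}.

\begin{corollary}
The Virasoro conjecture of \cite{HS} holds for all pairs satisfying the equivalent conditions of Theorem \ref{main}.
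\end{corollary}

\section{FJRW theory of Brieskorn--Pham polynomials}\label{sec-fjrw}

\subsection{State space}
Let $S$ be the set of indices fixed by $g\in G$. The sector $\cH_g$ has parity $|S|$ and degree $|S|/2+\sum_i(\theta_i-1/a_i)$, where $g=(e^{2\pi\sqrt{-1}\theta_i})$ with $0\le\theta_i<1$. It has the basis $\prod_{i\in S}x_i^{a_ih_i-1}dx_i$, where
\[
h_i\in\tfrac1{b_i}\Z\cap(0,1),\qquad |h|:=\sum_{i\in S}h_i\in\Z .
\]
We call such an $h$ a \emph{solution on $S$}. For $S\neq\emptyset$ its Hodge type is $(|S|-1-|h|,|h|-1)$ \cite{Ste}. So $\cH$ is Hodge--Tate if and only if always $|h|=|S|/2$. If $S=\emptyset$, the sector is narrow and one-dimensional. We write $\alpha_m$ for the generator of a narrow sector $J^m$; the unit is $\alpha_1$.

A set $S$ occurs for some $g$ exactly when it contains every unmarked $i$ with $b_i\mid\lcm_{j\in S}b_j$. We call such sets \emph{closed}. If $l=\lcm_{j\ne i}b_j$, then $J^l$ times suitable reflections of $G$ fixes every $x_j$ with $j\ne i$. Hence $b_i\mid l$, that is,
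\begin{equation}\label{lcm}
b_i=\lcm_{j\ne i}\gcd(b_i,b_j).
\end{equation}

\subsection{Properties of FJRW invariants}
We use the following facts about genus-zero correlators \cite[Sections 4.1, 4.2]{FJR}.
\begin{itemize}
\item \emph{Selection and degree.} For $\phi_j\in\cH_{g_j}$, the correlator $\la\phi_1,\dots,\phi_n\ra$ vanishes unless $\prod g_j=J^{n-2}$ and $\sum\deg\phi_j=\widehat c+n-3$.
\item \emph{Invariance.} Correlators are $G_W$-invariant. They are also constant under parallel transport in families of nondegenerate $G$-invariant polynomials with fixed weights.
\item \emph{Sums.} The theory of $(W_1+W_2,G_1\times G_2)$ is the tensor product of the two theories. Its algebra at $\bt_1\otimes1+1\otimes\bt_2$ is therefore the tensor product of the algebras at $\bt_1$ and $\bt_2$ \cite{Kau}.
\item \emph{Change of group.} If $G\subset G'$, the correlators of $(W,G)$ and $(W,G')$ agree on $\cH_{W,G}^{G'}\subset\cH_{W,G'}$. Indeed, both come from the same virtual cycle.
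\end{itemize}
Let $F$ be the genus-zero potential, $E$ the Euler field and $\mu=\deg-\widehat c/2$. The quantum connection
\[
\nabla_v=\partial_v+\hbar^{-1}v\star,\qquad
\nabla_{\hbar\partial_\hbar}=\hbar\partial_\hbar-\hbar^{-1}E\star+\mu
\]
is flat. At each order in the remaining coordinates, $F$ is polynomial along $\cH_+$. Hence it can be expanded around any point of $\cH_+$.

\begin{lemma}\label{reduce}
Let $W=W_0+u^2+v^2$, where $G$ acts on $u$ and $v$ by the same character. Let $G_0$ be the image of $G$ in $G_{W_0}$. Each of the conditions (1), (2), (3) of Theorem \ref{main} holds for $(W,G)$ if and only if it holds for $(W_0,G_0)$.
\end{lemma}
\begin{proof}
The theory of $(u^2+v^2,\pm1)$ is the topological theory $\C[\beta]/(\beta^2-1)$. If $G=G_0\times\{\pm1\}$, we obtain two copies of the theory of $(W_0,G_0)$. Otherwise $G$ is the graph of a character $\epsilon$ of $G_0$. Send $\phi\in\cH_g$ to $\phi\otimes1$ if $\epsilon(g)=-1$, and to $\phi\otimes\beta$ if $\epsilon(g)=1$. By change of group, this identifies the two genus-zero theories.
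\end{proof}

The next lemma is a variant of the Euler class criterion of \cite{Abr}.

\begin{lemma}\label{inv}
Let a finite group $K$ act on a commutative Frobenius algebra $A$, preserving the pairing. If $A^K$ is semisimple, then so is $A$.
\end{lemma}
\begin{proof}
The nilradical is $K$-stable and has no nonzero invariants. So the invariant functional $(\cdot,1)$ vanishes on this ideal, which must therefore be zero.
\end{proof}

\subsection{Mirror symmetry}
The Frobenius manifolds of the following \emph{basic} pairs are Saito's Frobenius manifolds of the indicated mirrors. See \cite[Theorem 6.1.3]{FJR}, \cite{FFJMR} and \cite[Section 2.3]{FHS} for the first three, and \cite[Theorem 1.2]{HLSW} for the last. A mirror variable has \emph{charge} $g$ if it corresponds to a class in the sector $gJ$.
\begin{enumerate}
\item $(x^a,\la J\ra)$ has mirror $X^a$, where $X$ has charge $J$.
\item $(x^2+y^{2n},\la J\ra)$ with $n\ge2$ has mirror $X^n+XY^2$, with charges $J^2$ and $J^{-1}$. For $n=2$ we use the stably equivalent mirror $Y^4$.
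\item $(x^3+y^3,\la J\ra)$ has mirror $X^3+Y^3$, with both charges $J^{-1}$.
\item $(x^a+xy^b,G_W)$ with $a,b\ge3$ has mirror $X^aY+Y^b$.
\end{enumerate}

\begin{proposition}\label{mirror}
Let $(W,G')$ be a direct sum of basic pairs, and let $f$ be the sum of their mirrors. The points $\bt\in(\cH_{W,G'})_+$ correspond to the deformations $f_\bt$ of $f$ by basis monomials of $\Jac(f)$ of weight less than $1$. The algebra at $\bt$ is $\Jac(f_\bt)$. The connection on $\cH_{W,G'}[[\hbar]]$ at $\bt$ is the direct sum of the completed Brieskorn lattices of the critical points of $f_\bt$, with spectra centered at $0$.

Suppose that $G\subset G'$ is admissible and that all monomials of $f_\bt$ have charge in $G$. Then $\bt\in\cH_{W,G}^{G'}$, and $(\cH_{W,G}^{G'},\star_\bt)$ is the subalgebra of $\Jac(f_\bt)$ spanned by the monomials with charge in $G$.
\end{proposition}
\begin{proof}
Give $f$ the tensor product of the good bases of its summands. The resulting Saito structure agrees with the FJRW structure along the sum of the state spaces of the summands. This subspace generates the algebra at the origin, so the two structures agree by WDVV reconstruction \cite{HM}. By homogeneity, the identification is polynomial over $\cH_+$.

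By the selection rule, the character group of $G'/G$ acts on the Frobenius manifold, with fixed locus $\cH_{W,G}^{G'}$. It also acts on the mirror through the charges. Both actions are linear in flat coordinates and agree on algebra generators, so they coincide. Now apply change of group.
\end{proof}

We will need one elementary computation. Suppose $1/c+r/d<1$, and put $C=ZV^r$. At a critical point of
\begin{equation}\label{tri}
Z^c+V^d+ZV^r
\end{equation}
other than the origin, we have $C\ne0$. The critical value is $C(1-1/c-r/d)$, and the Hessian in logarithmic coordinates is $rcd\,C^2(1-1/c-r/d)$. Both are nonzero. If $r=1$, the origin is nondegenerate too.

\begin{proposition}\label{easy}
Blocks of types I, II, III, $P_3$ and $cD_4$ satisfy condition (2) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Their state spaces are even. By Proposition \ref{mirror} and Lemma \ref{inv}, it suffices to find a Morse function $f_\bt$ whose monomials have charge in $G$.

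For types I, II and III take $G'=G_W$. The deformations are $X^a+X$, $\sum(X_i^{a_i}+X_i^2)$ and $X_1^{a_1}+X_2^{a_2}+X_1X_2$, where quadratic summands of $f$ are left undeformed.

For $P_3$, split $W$ into two binary cubics and take $\sum_{i=1,2}(X_i^3+Z_i^3+X_iZ_i)$.

For $cD_4$, split $W$ as $(x^2+w^{6k})+(y^3+z^3)$ and take
\[
X^{3k}+XY^2+Z_1^3+Z_2^3+t_1XZ_1+t_2YZ_2 .
\]
The new monomials have charges $J^2$ and $J^{-1}$. By Sard's theorem, the critical points in the torus are nondegenerate when all six coefficients are general, and rescaling the variables makes the first four equal to $1$. The other critical points have $Y=Z_2=0$. There the Hessian is $-t_2^2$ times that of $X^{3k}+Z_1^3+t_1XZ_1$, which is nonzero.
\end{proof}

\section{Obstructions to semisimplicity}\label{sec-obs}

\subsection{Parity and monodromy}
\begin{proposition}\label{obs}
Suppose that the theory is semisimple, or that $\cH$ is Hodge--Tate. Then for every closed set $S$:
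\begin{itemize}
\item[(A)] if $|S|$ is odd, there is no solution on $S$;
\item[(B)] there are no solutions $h,h'$ on $S$ with $|h'|=|h|+1$ and $h_i\le h_i'$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
The Hodge--Tate case is immediate, so assume semisimplicity. For (A) we argue as in \cite{HMT}. If $\phi,\phi'$ are odd and $(\phi,\phi')=1$, then $\phi\star\phi'$ is a nonzero even element of square zero.

The linear maps preserving the grading, the pairing and $F$ form an algebraic group. A vector field from its Lie algebra kills the eigenvalues of $E\star$. These are coordinates at the generic point, so the group is finite. It contains the monodromy of every family of nondegenerate $G$-invariant polynomials with the given weights.

If (B) fails, consider the pencil $W+\lambda\prod_{i\in S}x_i^{a_i(h_i'-h_i)}$. A sector with fixed set $S$ gives a polarized variation of Hodge structure with finite monodromy over a Zariski open subset of $\C$. By the theorem of the fixed part \cite{Sch}, its Hodge filtration is flat. But the derivative of the period map at $\lambda=0$ is given by multiplication by the monomial in the Jacobian ring. It sends the class of $h$ to a nonzero multiple of the class of $h'$, a contradiction.
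\end{proof}

\subsection{The list of blocks}
Graphs of greatest common divisors like ours go back to Brieskorn \cite{Bri}. Call the edge $ij$ \emph{big} if $\gcd(b_i,b_j)\ge3$. For a connected set $C$ with all $b_i\ge2$, put $l_C=\lcm_{i\in C}b_i$. Let $\Sigma(C)\subset\frac1{l_C}\Z/\Z$ be the set of sums $\sum_{i\in C}h_i$ with $0\ne h_i\in\frac1{b_i}\Z/\Z$.

\begin{lemma}\label{sums}
If $C$ has a big edge, then $\Sigma(C)=\frac1{l_C}\Z/\Z$. Otherwise $\Sigma(C)$ misses exactly one element, which is $0$ for odd $|C|$ and $\frac12$ for even $|C|$.
\end{lemma}
\begin{proof}
For a big edge, each value has at least three representations, and at most two of them have a zero term. Now add adjacent vertices one at a time. For a prescribed sum, the new term ranges over a coset with at least two elements, so it can be chosen nonzero.

The case $|C|=1$ is clear. In the remaining case all greatest common divisors equal $2$, and two representations of a value differ by $\frac12$ in an even number of places. If some term is not in $\frac12\Z$, we can use it to make all the others nonzero. Otherwise every term must be $\frac12$.
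\end{proof}

\begin{proposition}\label{class}
If a reduced pair satisfies (A) and (B), its blocks appear in Table \ref{list}. Conversely, a direct sum of blocks from the table is Hodge--Tate.
\end{proposition}
\begin{proof}
Closed subsets of a block are closed in the whole pair, so consider a single block $I$. By \eqref{lcm}, it has type I, II or III if $|I|\le2$ or if it has no big edge.

Otherwise $|I|$ is even, by (A) and Lemma \ref{sums}. For the same reason,
\begin{equation}\label{unmarked}
\text{if $I\setminus\{i\}$ is connected and has a big edge, then $i$ is unmarked.}
\end{equation}
This applies whenever $b_i=2$. Since the pair is reduced, at most one $b_i$ equals $2$. Let $g=\gcd(b_1,b_2)$ be the largest of the greatest common divisors.

\emph{Case $g=3$.} By \eqref{lcm}, the tuple is $(3,\dots,3)$ or $(2,6,3,\dots,3)$. Suppose $|I|\ge6$, and remove three entries equal to $3$. The rest has a solution by Lemma \ref{sums}. Extending it by $(\frac13,\frac13,\frac13)$ and by $(\frac23,\frac23,\frac23)$ contradicts (B). This leaves $(3,3,3,3)$ and $(2,3,3,6)$.

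\emph{Case $g\ge4$.} Let $l=\lcm(b_1,b_2)$, and let $C_1,\dots,C_r$ be the components of $I\setminus\{1,2\}$. The numbers $n_j=\gcd(l,l_{C_j})>1$ are pairwise coprime. Put
\[
\Sigma=\sum_j\Big(\Sigma(C_j)\cap\tfrac1{n_j}\Z/\Z\Big).
\]
By Lemma \ref{sums}, this set is stable under multiplication by units modulo $\prod n_j$.

We claim that $\Sigma$ contains no $\sigma\in(\frac1g,\frac12]$. Otherwise write $\sigma=h_1+h_2$ with $h_i\in\frac1{b_i}\Z$ and $0<h_1\le\frac1g$, so that $0<h_2<\frac12$. Since $-\sigma\in\Sigma$, this extends to a solution on $I$. Adding $(\frac mg,1-\frac mg)$ to $(h_1,h_2)$, with $m=\lceil g/2\rceil$, gives another solution. This contradicts (B).

An element of order other than $1,4,6$ has a unit multiple in $(\frac14,\frac12]$. So only these three orders occur in $\Sigma$.

If $C_j$ has no big edge, its entries divide $\lcm(2,n_j)$ by \eqref{lcm}. In particular, such a component with $n_j=2$ is the single entry $2$. Hence every summand of $\Sigma$ has an element of order $n_j$, and $\prod n_j$ is $4$ or $6$.

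If it is $4$, then $g=4$ and $\Sigma(C_1)$ misses $\frac12$. So $C_1=(2,4)$, and \eqref{lcm} gives $(2,4,4,4)$. If it is $6$, then $g\le6$. Since $\frac13,\frac12\notin\Sigma$, there are two components and both miss $0$. They are therefore $(2)$ and $(3)$. By \eqref{lcm}, the pair $(b_1,b_2)$ is $(6,6)$, $(4,12)$, $(5,30)$ or $(10,15)$. The last is excluded by the solutions $(\frac12,\frac13,\frac1{10},\frac1{15})$ and $(\frac12,\frac13,\frac7{10},\frac7{15})$.

By \eqref{unmarked}, the only entries that can be marked are the last ones in $(2,3,3,6)$, $(2,3,4,12)$ and $(2,3,5,30)$. The corresponding reflections are powers of $J$. This gives the table.

For the converse, solutions split over blocks by coprimality, and types I--III are clear. In the other six types $\sum1/b_i>1$, so every solution on $I$ has $|h|=2$. The only closed triples are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, which have no solutions. Solutions on two indices have $|h|=1$.
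\end{proof}

\begin{example}\label{counter}
Let $W=x_1^5+\dots+x_6^5$. The vectors $\chi_i=(1,0)$, $(1,1)$, $(1,2)$, $(3,4)$, $(4,1)$, $(0,2)$ in $\mathbb F_5^2$ are pairwise independent and sum to zero. So $G=\{g\in\mathbb F_5^6:\sum g_i\chi_i=0\}$ is admissible. A nonzero character trivial on $G$ has exactly five nonzero coordinates, and $G$ contains no reflection. Hence all classes are narrow, and $\cH$ is Hodge--Tate.

On the other hand, no mirror monomial of degree $1$ or $2$ has charge in $G$. The origin is therefore a degenerate critical point of every deformation with charges in $G$. Its Hessian has charge $J^{-2}\in G$ and gives a nonzero nilpotent element. So the theory is not semisimple.
\end{example}

\section{Weyl group symmetry and semisimplicity}\label{sec-weyl}

In this section $W$ has type $P_2$, $P_1$, $cE_6$ or $cE_8$. Let $\fW$ be the Weyl group of type $E_7$, $E_8$, $E_6$ or $E_8$, respectively. Let $U\subset\cH$ be the sector of the identity element. We have $\widehat c<2$, so $U\subset\cH_+$.

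\begin{lemma}\label{weyl}
The group $\fW$ acts on the Frobenius manifold, by the reflection representation on $U$ and trivially on the other sectors. At a fixed point in $\cH_+$, the algebra $\cH^\fW$ acts on $U$ through the character of a nonreduced local factor.
\end{lemma}
\begin{proof}
The space $U$ is the primitive cohomology of the surface $W=0$. For $P_2$ and $P_1$ these are the del Pezzo surfaces of degree $2$ and $1$, whose monodromy group is $\fW$ \cite{DO}. For $cE_6$ and $cE_8$, use $w$ to homogenize the miniversal deformation of the simple singularity $W|_{w=0}$. The curve at infinity is rational, so $U$ is the second cohomology of the Milnor fiber, with monodromy $\fW$ \cite{AGV}. The other sectors depend only on $W|_{w=0}$.

By Schur's lemma, $\cH^\fW$ acts on $U$ through a character. Suppose that it belongs to a reduced factor $\C\varepsilon$. Since $\fW$ has no cubic invariant, $u\star v=c(u,v)\varepsilon$ on $U$, with $c\ne0$. This product is not associative.
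\end{proof}

\subsection{Frobenius manifolds of del Pezzo type}
Let $n=\dim U$, and put $e=3,4,6$ for $n=6,7,8$. The two lowest degrees of $\fW$ are $2$ and $e+2$. Write $q=(x,x)$ for $x\in U$. Consider a solution of the WDVV equations of the form
\begin{equation}\label{dp}
\tfrac12t^2s+\tfrac12tq+\Phi,\qquad
\Phi=\sum_{j\ge0}s^jF_j(x),\qquad \deg F_j=e+2+j(e-2),
\end{equation}
with $\fW$-invariant homogeneous polynomials $F_j$. These are the $\fW$-invariant homogeneous potentials for which $t,x,s$ have degrees $1,\frac1e,\frac2e-1$.

\begin{proposition}\label{dichotomy}
If $\Phi$ is not $O(U)$-invariant, the product is semisimple at $s=0$ for general $x$.
\end{proposition}
\begin{proof}
For $u,v\in U$ we have
\[
u\star v=(u,v)\partial_s+\operatorname{grad}_x\Phi_{uv}+\Phi_{uvs}\partial_t .
\]
So for orthonormal $u,v$, associativity gives
\begin{equation}\label{wdvv}
\Phi_{uus}+\Phi_{vvs}=(\operatorname{grad}_x\Phi_{uv},\operatorname{grad}_x\Phi_{uv})-(\operatorname{grad}_x\Phi_{uu},\operatorname{grad}_x\Phi_{vv}).
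\end{equation}
Applied to three orthonormal vectors, this determines $F_{j+1}$ from $F_0,\dots,F_j$. Hence $F_0\notin\C[q]$.

\emph{Step 1: there are at least $n+1$ characters.} Realize $U$ as $K^\perp\otimes\C$ in the Picard group of the plane blown up at $n$ general points, with standard basis $l_0,\dots,l_n$. Put $P(x)=\sum_\ell(\ell\cdot x)^{e+2}$, summed over the $27$, $56$ or $240$ exceptional curves. Let $\xi=l_0+\frac3{9-n}K$. Its orthogonal complement $U'=\{\sum_{i\ge1} v_il_i:\sum v_i=0\}$ is the standard representation of $S_n$.

Write $p_3=\sum v_i^3$. On $U'$ we have $\sum_{i<j}(v_i+v_j)^3=(n-4)p_3$, and for $n=8$ the analogous sum over triples is $5p_3$. Sorting the curves by degree gives
\[
\sum_\ell(\ell\cdot\xi)^{e-1}(\ell\cdot v)^3=-2p_3,\quad 2\big(\tfrac{27}8-\tfrac38\big)p_3,\quad 2(243-128+5)p_3
\]
for $n=6,7,8$. The third derivatives of powers of $q$ at $\xi$ vanish on $U'$. Therefore $P\notin\C[q]$, and $F_0$ is a nonzero multiple of $P$ modulo $\C[q]$. Moreover, at $\xi$ the product $U'\otimes U'\to U'$ is nonzero.

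The span of $U'\star U'$ is $S_n$-stable, so it contains $U'$. Thus $U'$ is not in the nilradical, and $S_n$ has an orbit of at least $n$ maximal ideals. The algebra has dimension $n+2<2n$, so these local factors are reduced. Hence there are at least $n+1$ characters at $\xi$, and so also for general $x$.

\emph{Step 2: if the general algebra is not semisimple, then $F_1=0$.} In that case it has exactly one nonreduced factor. The character $\chi$ of this factor is rational in $x$, and its values are eigenvalues of polynomial matrices. So $\chi$ is polynomial. By uniqueness, it is homogeneous and $\fW$-equivariant.

Its restriction to $U$ has degree $e-1$, which is below the second exponent of $\fW$. Hence $\chi(v)=cq^m(x,v)$ with $m=(e-2)/2$, where $c=0$ if $e=3$. The vector dual to $\chi$ is nilpotent and is killed by $\chi$, which gives $2\chi(\partial_s)=-c^2q^{2m+1}$. The equation $\chi(u\star v)=\chi(u)\chi(v)$ reads
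\begin{equation}\label{char}
ce\,q^m\partial_u\partial_vF_0+\partial_u\partial_vF_1=c^2q^{2m}\big((x,u)(x,v)+\tfrac12q\cdot(u,v)\big).
\end{equation}
Write $F_0=Q+bq^{(e+2)/2}$ with $Q\ne0$ harmonic, and suppose $c\ne0$. Setting $u=v=x$ shows that $F_1$ is a nonzero multiple of $q^mQ$ modulo $\C[q]$. Taking the trace shows $\Delta F_1\in\C[q]$. But $\Delta(q^mQ)$ is a nonzero multiple of $q^{m-1}Q$. So $c=0$, and \eqref{char} gives $F_1=0$.

\emph{Step 3: $F_1=0$ is impossible.} Let $\rho$ be a unit vector with stabilizer of type $D_{n-1}$ or $E_{n-1}$. This stabilizer is irreducible on $\rho^\perp$ and has no cubic invariant there. For $u,v\perp\rho$ we therefore have, at $\rho$,
\[
\partial_u\partial_vF_0=\gamma\cdot(u,v),\qquad \operatorname{grad}\partial_u\partial_vF_0=e\gamma\cdot(u,v)\rho
\]
for some $\gamma\in\C$. If $F_1=0$, then \eqref{wdvv} gives $\gamma=0$. Taking the trace over $\rho^\perp$ gives $Q(\rho)=b(n-1)/(e+1)$. So $P(\rho)$ is the same for all such $\rho$, and it is zero for $E_6$, where $b=0$.

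Normalize the roots to have square length $2$. For $E_6$, the value of $P$ at a minuscule weight is $\pm(4^5+16-10\cdot2^5)/3^5\ne0$. For $E_7$, we have $P(\rho)=3$ in the direction of a root and $P(\rho)=7$ in the direction of a minuscule weight. For $E_8$, we have $P(\rho)=39$ in the direction of a root and $P(\rho)=57/2$ at $\rho=(1,0,\dots,0)$. Each case is a contradiction.
\end{proof}

\subsection{Absence of orthogonal symmetry}
The following statement is proved in Section \ref{sec-nine}.

\begin{proposition}\label{nine}
For type $cE_8$ there are $\phi,\phi'\in U$ with $(\phi,\phi)=0$ and
\[
\la\phi,\phi,\phi,\phi,\phi,\phi,\phi,\phi',\alpha_7\ra_{0,9}\ne0 .
\]
\end{proposition}

\begin{proposition}\label{notO}
In all four types, $F$ is not $O(U)$-invariant.
\end{proposition}
\begin{proof}
Suppose that it is. For $cE_8$, the correlator above would be a multiple of $(\phi,\phi)^3(\phi,\phi')=0$.

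For $P_2$, $P_1$ and $cE_6$, deform $W$ to
\[
(x^2+z^4)+(y^4+yw^3),\quad (x^2+z^6)+(y^3+yw^4),\quad (x^2+z^4)+(y^3+yw^{8k}).
\]
Let $G'$ be the group that makes this a sum of two basic pairs. Each summand has a nonzero invariant class in its identity sector; for $y^a+yw^b$ it is $w^{b-1}dy\,dw$. So $U^{G'}$ contains a unit vector $\xi$.

Choose a unit vector $v\in U$ orthogonal to $\xi$, and put $\xi_\theta=\xi\cos\theta+v\sin\theta$. By orthogonal symmetry, $v_\theta=d\xi_\theta/d\theta$ is an eigenvector of $E\star$ at the point $\xi_\theta$, with eigenvalue $u$ independent of $\theta$. Since $\mu|_U=0$, the section $e^{-u/\hbar}v_\theta$ is killed by $\nabla_{\hbar\partial_\hbar}$. By flatness, so is its covariant derivative in $\theta$. At $\theta=0$ this derivative is $e^{-u/\hbar}(\hbar^{-1}v\star v-\xi)$.

Let $\nu$ be the $G'$-invariant part of $v\star v$. It is nonzero because $(\nu,1)=1$. Then
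\[
(\nabla_{\hbar\partial_\hbar}+u/\hbar)(\nu-\hbar\xi)=\nu-\hbar\xi .
\]
By Proposition \ref{mirror}, the Brieskorn lattice of $f_\xi$ at the critical value $u$ has a section of order $1$ that is nonzero modulo $\hbar$. So some critical point has a centered spectral number at least $1$. But $f_\xi$ is a lower deformation of $f$, so by Varchenko's semicontinuity theorem \cite{Var} all these numbers lie in $[-\widehat c/2,\widehat c/2]$. This contradicts $\widehat c<2$.
\end{proof}

\subsection{A proof of Theorem \ref{main}}
\begin{proposition}\label{hard}
Blocks of types $P_2$, $P_1$, $cE_6$ and $cE_8$ satisfy condition (2) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
For $P_2$ and $P_1$ we have $\cH=\C\alpha_1\oplus U\oplus\C\alpha_{-1}$ and $\widehat c=2-2/e$. So $F$ has the form \eqref{dp}, and Propositions \ref{dichotomy} and \ref{notO} apply. For the other two types we split off a factor of that form.

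\emph{Step 1: a base point.} Write $W$ as a sum of basic pairs, namely $(x^2+z^4)+y^3+w^{12k}$ for $cE_6$ and four monomials for $cE_8$. Then $\cH^{G'}=\cH^\fW$. Omitting a square, the mirror is $Y^3+Z^c+V^d$. Consider
\[
f_\epsilon=Y^3+Z^c+V^d+ZV^r+\epsilon YV^{r'},
\]
where $(c,d,r,r')$ is $(4,12k,3,4)$ or $(5,30k,6,10)$. The added monomials have charges $J^r$ and $J^{r'}$. Let $p_\epsilon\in\cH_+$ be the corresponding point, and put $p=p_0$.

By the computation for \eqref{tri}, the critical points of $f_0$ away from the origin have type $A_2$, with $V\neq0$ and nonzero critical value. They split into Morse points for small $\epsilon\ne0$. At the origin, $f_\epsilon$ is semiquasihomogeneous with principal part $Y^3+Z^c+ZV^r$, of central charge $2-2/e$. By Lemma \ref{weyl}, $E\star$ vanishes on $U$ at $p_\epsilon$ for small $\epsilon\neq0$, and hence at $p$.

The Jacobian ring of the principal part has the basis $Y^lZ^iV^j$ and $Y^lV^{r-1}$, with $l\le1$, $i<c$ and $j\le r-2$. Only two of these monomials have charge in $\la J\ra$. They are $1$ and the socle monomial, which is $YZ^3V$ or $YZ^4V^4$. The weight of $V^d$ exceeds that of the socle. So a charge-preserving change of coordinates identifies the germ of $f_0$ with its principal part \cite{AGV}. Consequently, at $p$ the summand of $\cH^\fW[[\hbar]]$ for the eigenvalue $0$ has a basis $\zeta_-,\zeta_+$ with
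\[
\nabla_{\hbar\partial_\hbar}\zeta_\pm=\pm(1-1/e)\zeta_\pm .
\]
Here $\zeta_-$ is the class of the volume form.

\emph{Step 2: the local factor.} We use two standard results, in the formal versions of \cite[Theorems 1.1 and 1.3]{HYZZ}. First, a partition of the eigenvalues of $E\star_p$ splits the formal neighborhood of $p$ as a product. It splits the quantum connection as a direct sum of connections pulled back from the factors. Second, a frame at $p$ in which $\nabla_{\hbar\partial_\hbar}$ has matrix $\hbar^{-1}A+B$ extends uniquely to a frame of the same kind in which the remaining connection matrices are $\hbar^{-1}$ times matrices independent of $\hbar$.

Let $M_1$ be the factor for the eigenvalue $0$, and $M_2$ the complementary factor. Extend the frame $(\zeta_-,U,\zeta_+)$ over $M_1$. By uniqueness, $\fW$ acts on it by constant matrices. The flat pairing is constant in this frame at $p$, because $2-2/e\notin\Z$, and hence it is constant everywhere. The section $\zeta_-$ is homogeneous and cyclic. It therefore defines a Frobenius structure on $M_1$ with the given product \cite[Chapter VII]{Sab}. The flat coordinates have degrees $1,\frac1e,\frac2e-1$, and the Euler field vanishes at $p$. So the potential has the form \eqref{dp}.

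Suppose that this potential is $O(U)$-invariant. Each $T\in O(U)$ then acts on the connection over $M_1$. Together with the identity over $M_2$, this gives an automorphism of the whole quantum connection. At $p$ it is the constant matrix $1\oplus T$ on $\cH^\fW\oplus U$. By uniqueness of frames, it is this matrix everywhere. As it fixes the unit section, it also acts on the base by $1\oplus T$. So $F$ is $O(U)$-invariant, contrary to Proposition \ref{notO}.

\emph{Step 3: conclusion.} Let $D_i$ be the determinant of the trace form on $M_i$. Proposition \ref{dichotomy} gives $D_1(x,0)\ne0$. By homogeneity, the terms of $D_1$ involving $s$ have higher degree in $x$. So $D_1$ is nonzero on $p+U$. By Step 1, $D_2$ is nonzero on the curve $p_\epsilon$. Both loci lie in $\cH_+$, so $D_1D_2$ is nonzero on the germ of $\cH_+$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} we may assume that the pair is reduced. Propositions \ref{obs} and \ref{class} give $(1)\Rightarrow(4)$ and $(3)\Leftrightarrow(4)$. Propositions \ref{easy} and \ref{hard}, together with the tensor product formula, give $(4)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is clear.
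\end{proof}

\section{Exceptional collections}\label{sec-exc}

We follow the method of Favero, Kaplan and Kelly \cite{FKK}, which rests on the following case of \cite[Theorem 3.5.2]{BFK2}. Let a one-parameter subgroup act diagonally on affine space, preserving a potential, and let the sum of its weights be $\kappa\ge0$. Let $X_+$ (respectively $X_-$) be the open set where some coordinate of positive (respectively negative) weight is nonzero. Then the equivariant factorization category of $X_+$ has a semiorthogonal decomposition into that of $X_-$ and $\kappa$ copies of that of the fixed locus.

\begin{proof}[Proof of Corollary \ref{cor-dub}]
The Hochschild homology of $\MF(W,G)$ is $\cH$, and a solution $h$ on $S$ lies in degree $\pm(|S|-2|h|)$ \cite{BFK1}. So a full exceptional collection has length $\dim\cH$ and forces $\cH$ to be Hodge--Tate. For the converse, Kn\"orrer periodicity and the Thom--Sebastiani theorem \cite{BFK1} reduce us to the blocks in Table \ref{list}.

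Blocks with at most two variables are covered by \cite{Orl} and \cite[Corollary 1]{Hab}. For type II, replace $x_i^{2m_i}$ by $v^2x_i^{2m_i}$ and give $(x_i,v)$ the weights $(-1,m_i)$. The category decomposes into the one with $m_i=1$ and copies of the one without $x_i$. By induction we reach quadratic forms, whose categories are semisimple.

For $P_1$, $P_2$ and $P_3$, Orlov's theorem \cite{Orl} identifies the category with the orthogonal of $\mathcal O$ in the derived category of a smooth del Pezzo surface. That derived category has a full exceptional collection containing $\mathcal O$. After mutations, we obtain one for the orthogonal.

In the last three types, write $W=g+\xi^c+w^{c(c+1)k}$, where $(c,g)$ is $(2,y^3+z^3)$, $(3,x^2+z^4)$ or $(5,x^2+y^3)$. Consider
\[
g+\xi^cv+w^{c(c+1)k}v^{c+1},
\]
and give $(\xi,w,v)$ the weights $(-k,-1,ck)$. Then $\kappa=(c-1)k-1\ge0$, and $X_+$ gives $\MF(W,\la J\ra)$. On $X_-$ the critical locus lies in $w\ne0$. So $X_-$ gives the category of $g+\xi^cv+v^{c+1}$, which defines a smooth del Pezzo surface. The fixed locus gives $\MF(g,\la J\ra)$. All these pieces have full exceptional collections by the arguments above.
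\end{proof}

\section{A genus-0 9-point FJRW correlator}\label{sec-nine}

\subsection{Classes in one variable}
Here we use the virtual cycle on the moduli space of \emph{rigidified} $W$-curves, where the insertions need not be invariant. This cycle is equivariant under change of rigidification at each marking. It satisfies the dimension, symmetry, composition and sum axioms \cite[Section 6, Theorem 6.2.1]{FJR1}.

For $x^a$, the full broad space has a basis of odd classes $\varepsilon_\eta$, indexed by the nonzero characters $\eta\in\frac1a\Z/\Z$. Suppose $n\eta\ne0$. Let $\cR_a$ be the genus-zero rigidified space with $n+1$ broad markings and one marking $J^n$. It is a smooth proper stack, and we write $\cR_a^\circ$ for the part over $\cM_{0,n+2}$. Let $\omega_a(n,\eta)$ be the virtual class with $n$ insertions $\varepsilon_\eta$, one insertion $\varepsilon_{-n\eta}$ and one insertion $\alpha_n$. By the dimension axiom,
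\[
\omega_a(n,\eta)\in H^{\,n-1-2\lfloor n/a\rfloor}(\cR_a).
\]

For $a\mid d$, we pull classes back along the finite cover $\cR_d\to\cR_a$. Take $W=\sum x_i^{a_i}$, $G=\la J\ra$, $d=\lcm(a_i)$ and $\sum\eta_i=0$. Put $\phi=\bigotimes\varepsilon_{\eta_i}$ and $\phi'=\bigotimes\varepsilon_{-n\eta_i}$. Up to a nonzero factor, the sum axiom gives
\begin{equation}\label{product}
\la\phi,\dots,\phi,\phi',\alpha_n\ra_{0,n+2}=\int_{\cR_d}\prod_i\omega_{a_i}(n,\eta_i).
\end{equation}

\begin{lemma}\label{small}
Let $n$ be less than the order of $\eta$. Then $\int\omega_a(n,\eta)\cup\gamma$ depends only on the restriction of $\gamma$ to $\cR_a^\circ$. Moreover, $\omega_a(n,\eta)$ is nonzero on $\cR_a^\circ$.
\end{lemma}
\begin{proof}
On a boundary divisor, the component without the narrow marking has $m$ broad markings, where $2\le m\le n$. Its node lies in the narrow sector $J^{m-1}$. Its characters sum to $m\eta$ or $(m-1-n)\eta$, and neither is zero. By invariance and the composition axiom, $\omega_a(n,\eta)$ vanishes on every boundary divisor. A class that vanishes on $\cR_a^\circ$ is a sum of Gysin images from these divisors \cite[Corollaire 8.2.8]{Del}. This proves the first claim.

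For the second, consider $(x^a+y^a,\la J\ra)$ and put $\beta_\eta=\varepsilon_\eta\otimes\varepsilon_{-\eta}$. By \eqref{product} and the first claim for $-\eta$, it suffices to show that
\[
c_n=\la\beta_\eta,\dots,\beta_\eta,\beta_{-n\eta},\alpha_n\ra_{0,n+2}\ne0 .
\]
The number $c_1$ is a nonzero pairing, so let $n\ge2$ and hence $a\ge3$.

Monodromy permutes the $a$ points of $x^a+y^a=0$, and the $\beta_\eta$ form the Fourier basis of the standard representation of $S_a$. The cubic form $\la\cdot,\cdot,\cdot,\alpha_2\ra$ on this representation is a multiple of the sum of cubes. We claim that the multiple is nonzero. At the point $X^a+Y^a+tXY$, the flat coordinate of $\alpha_m$ can only contain powers $t^j$ with $j\equiv m-1\pmod a$ and $j(a-2)=a-2(m-1)$. So this point is a multiple of $\alpha_2$ modulo the unit. The algebra there is semisimple by the proof of Proposition \ref{easy}. If the cubic form were zero, invariance and degree would give $\beta_\eta\star\beta_\eta=0$ at that point. Hence $\la\beta_{\eta_1},\beta_{\eta_2},\beta_{\eta_3},\alpha_2\ra\ne0$ whenever $\eta_1+\eta_2+\eta_3=0$.

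Now take the WDVV equation comparing $(\alpha_2,\alpha_{n-1}\,|\,\beta_{-n\eta},\beta_\eta)$ with $(\alpha_2,\beta_{-n\eta}\,|\,\alpha_{n-1},\beta_\eta)$, with $n-1$ further insertions $\beta_\eta$. A narrow node contributes only if the characters on each side sum to zero. On the left the node is always narrow, and only $\la\alpha_2,\alpha_{n-1},\alpha_{-n}\ra c_n=c_n$ survives. On the right only a broad node contributes, and it occurs when exactly one further insertion accompanies $\alpha_2$. Thus
\[
c_n=(n-1)\,\frac{\la\alpha_2,\beta_{-n\eta},\beta_\eta,\beta_{(n-1)\eta}\ra}{(\beta_{(n-1)\eta},\beta_{-(n-1)\eta})}\,c_{n-1}\ne0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
If $a\nmid n$, then $\omega_a(n,1/a)$ is nonzero on $\cR_a^\circ$.
\end{lemma}
\begin{proof}
By Lemma \ref{small}, it suffices to pass from $n$ to $n+a$. Consider chains of three components. Put $a$ insertions $\varepsilon_{1/a}$ on the first, the narrow marking on the second, and the rest on the third. Both nodes are narrow, and the middle component contributes $\la\alpha_1,\alpha_n,\alpha_{-n}\ra=1$. On this open stratum, the class is a nonzero multiple of $\omega_a(a-1,1/a)\boxtimes\omega_a(n,1/a)$, which is nonzero by induction.

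Line bundles on products of the spaces $\cM_{0,m}$ are trivial. So a finite cover of the open stratum can be pushed into $\cR_a^\circ$ along its normal bundle. The class is therefore nonzero on $\cR_a^\circ$.
\end{proof}

\subsection{Twisted cohomology of configuration spaces}
Place the narrow marking at $0$, the marking $\varepsilon_{-n\eta}$ at $\infty$, and the others at $z_1,\dots,z_n$. Let $Y_n\subset(\C^*)^n$ be the space of distinct points, so that $Y_n\cong\cM_{0,n+2}\times\C^*$. The $a$-th root of $z^{n-1}dz/\prod(z-z_j)$ is a section of the spin bundle. A rigidification at $z_j$ is thus an $a$-th root of the residue at $z_j$. The product of these residues is
\[
\bu=\prod_{i<j}(2-z_i/z_j-z_j/z_i)^{-1}.
\]

Let $\mathsf H^*(\eta)$ be the cohomology of the complex of forms $\bu^\eta\Theta$ on $Y_n$, with $\Theta$ alternating under $S_n$. The class $\omega_a(n,\eta)$ transforms by $\eta$ under change of rigidification at each $z_j$. It is alternating because $\varepsilon_\eta$ is odd. The corresponding isotypic part of $H^*(\cR_a^\circ)$ embeds in $\mathsf H^*(\eta)$, with a suitable choice of sign in the labelling of characters.

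The next proof uses Fox--Neuwirth cells and quantum divided powers, as in \cite{ETW} for the plane and \cite{Hoa} for the punctured plane.

\begin{lemma}\label{dim}
Let $\eta$ have order $a$, and let $aj<n<a(j+1)$. Then $\dim\mathsf H^{n-1-2j}(\eta)\le1$.
\end{lemma}
\begin{proof}
Decompose $Y_n/S_n$ into cells $(n_0;n_1,\dots,n_r)$ of dimension $n+r$. In such a cell, $n_0\ge0$ points lie on the positive real axis, and $n_i\ge1$ points lie on the ray of argument $\theta_i$, where $0<\theta_1<\dots<\theta_r<2\pi$. The twist by the sign character makes the orientation of the radial directions canonical.

A factor of $\bu$ is a negative real number exactly when its two points lie on one ray. Trivialize $\bu^\eta$ on each cell, using absolute values for these factors and principal branches for the others. When two rays merge, each new pair contributes $v^{\pm1}$, where $v=e^{\pi\sqrt{-1}\eta}$, according to its radial order. Summing over shuffles gives a symmetric $v$-binomial coefficient.

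The Borel--Moore complex is therefore the weight $n$ part of the normalized Hochschild complex of the commutative algebra
\[
A=\bigoplus_{i\ge0}\C T^{(i)},\qquad T^{(i)}T^{(l)}=\genfrac{[}{]}{0pt}{}{i+l}{i}_vT^{(i+l)} .
\]
By Poincar\'e duality, $\mathsf H^{n-r}(\eta)\cong HH_r(A)_n$.

Since $v^2$ has order $a$, we have $A\cong\C[T]/(T^a)\otimes\C[T^{(a)}]$. The periodic resolution computes the homology of the first factor by free modules of rank one. Their generators have weight $ai$ in degree $2i$ and weight $ai+1$ in degree $2i+1$. The second factor contributes $T^{(a)}$ and $dT^{(a)}$, both of weight $a$. In degree $2j+1$ and weight $n$, neither of these can occur, and a single basis element remains.
\end{proof}

\subsection{A proof of Proposition \ref{nine}}
Take $n=7$ and $(\eta_i)=(\frac12,\frac13,\frac15,-\frac1{30})$ in \eqref{product}. Then $(\phi,\phi)=0$ by invariance. Write $\omega_a=\omega_a(7,1/a)$ for $a=2,3,5$. These classes have degrees $0,2,4$. We first represent them by explicit forms.

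\emph{Step 1: three closed forms.} Put $\delta_j=dz_j/z_j$. Let $\psi_{k_1}\cdots\psi_{k_r}\lambda_{l_{r+1}}\cdots\lambda_{l_7}$ denote the alternating sum over $S_7$ of
\[
z_1^{k_1}\cdots z_r^{k_r}\,z_{r+1}^{l_{r+1}}\cdots z_7^{l_7}\;\delta_{r+1}\wedge\dots\wedge\delta_7 .
\]
The $\psi$'s anticommute and the $\lambda$'s commute. With $B_0=\lambda_{-1}\lambda_1-\lambda_0^2$, define
\[
\Theta_2=\psi_{-3}\cdots\psi_3,\qquad
\Theta_3=\psi_{-2}\cdots\psi_2\,B_0,\qquad
\Theta_5=\psi_{-1}\psi_0\psi_1\,\lambda_0^2B_0 .
\]
(This choice is modelled on the parafermionic wave functions of \cite{RR}.)

We have $d\log\bu=-\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(\delta_i-\delta_j)$. For $k>l$ we also have
\[
\frac{x+y}{x-y}\cdot\frac{x^ky^l-x^ly^k}2=\frac{x^ky^l+x^ly^k}2+\sum_{l<p<k}x^py^{k+l-p}.
\]
Apply $d+\eta\,d\log\bu$ to $\psi_{-r}\cdots\psi_rB$, where $B$ is a polynomial in the $\lambda$'s. There are three kinds of terms.
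\begin{itemize}
\item The operator $d$ replaces $\psi_k$ by $k\lambda_k$.
\item A pair $\psi_l\psi_k$ contributes the replacement of $\psi_k$ by $-\eta\sgn(k-l)\lambda_k$, and likewise with $k$ and $l$ exchanged. The terms with $p$ strictly between $k$ and $l$ vanish, because $\psi_p$ is already present.
\item A pair $\psi_k\lambda_l$ is replaced by $-\eta Q_{kl}$. Here $Q_{kl}=\sgn(k-l)\big(\lambda_k\lambda_l+\sum_p\lambda_p\lambda_{k+l-p}\big)$, with $p$ strictly between $k$ and $l$.
\end{itemize}
Since $\sum_{l=-r}^r\sgn(k-l)=2k$, the result is
\[
\sum_{k=-r}^r\pm\,\psi_{-r}\cdots\widehat{\psi_k}\cdots\psi_r\,\big((1-2\eta)k\lambda_kB-\eta D_kB\big),\qquad D_k=\sum_lQ_{kl}\frac\partial{\partial\lambda_l}.
\]

We have $D_0B_0=0$, and
\begin{align*}
D_1B_0&=(\lambda_1\lambda_{-1}+\lambda_0^2)\lambda_1-2\lambda_1\lambda_0^2=\lambda_1B_0,\\
D_2B_0&=(\lambda_2\lambda_{-1}+2\lambda_1\lambda_0)\lambda_1+\lambda_{-1}\lambda_2\lambda_1-2\lambda_0(\lambda_2\lambda_0+\lambda_1^2)=2\lambda_2B_0 .
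\end{align*}
By symmetry, $D_kB_0=k\lambda_kB_0$ for $|k|\le2$. For $|k|\le1$ we have $D_k\lambda_0=k\lambda_k\lambda_0$, so $D_k(\lambda_0^2B_0)=3k\lambda_k\lambda_0^2B_0$. Hence $\sigma_a=\bu^{1/a}\Theta_a$ is closed for $a=2,3,5$.

\emph{Step 2: their product.} Contraction $\iota$ with $\sum z_j\partial_{z_j}$ replaces $\lambda_l$ by $\psi_l$, so it kills $\Theta_3$ and $\Theta_5$. Hence $\Theta_3\wedge\Theta_5=\Psi\,\Omega$, where $\Omega=\iota(\delta_1\wedge\dots\wedge\delta_7)$. Here $\Psi$ is an alternating Laurent polynomial with exponents in $[-3,3]$, so $\Psi=c\,\Theta_2$ for a constant $c$.

To see that $c\ne0$, take the coefficient of $z_7^3\,\delta_1\wedge\dots\wedge\delta_6$. Write $[k_1,\dots,k_r]$ for the alternant with these exponents. Up to a nonzero factor, the coefficient is the alternation of the product of
\begin{align*}
(z_1/z_2+z_2/z_1-2)\,[-1,0]&=[-2,1]-3[-1,0],\\
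\Big(\sum_{3\le i\ne j\le6}z_i/z_j-12\Big)[-2,-1,0,1]&=[-3,-1,0,2]-15[-2,-1,0,1].
\end{align*}
Exactly one of the four products has six distinct exponents, so $c\ne0$. Since $\bu\,\Theta_2^2=-1$, we obtain
\[
\sigma_2\wedge\sigma_3\wedge\sigma_5=-c\,\bu^{1/30}\Omega .
\]

This form descends to a finite cover of $\cM_{0,9}$. As a logarithmic form, it vanishes to order $(m-1)(1-m/30)$ where $m$ of the $z_j$ collide, and to order $m(7-m)/30$ where $m\le 6$ of them tend to $0$. These are all the boundary divisors, and all the orders are positive. So the form is holomorphic on a smooth compactification, and its class on the open part is nonzero \cite[Corollaire 3.2.13]{Del}.

\emph{Step 3: conclusion.} By Step 2, each $\sigma_a$ has a nonzero class. By Lemmas \ref{large} and \ref{dim}, the restriction of $\omega_a$ to the open part is a nonzero multiple of that class. So $\omega_2\omega_3\omega_5$ restricts to a generator of the one-dimensional space $\mathsf H^6(1/30)$.

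By Lemma \ref{small}, the class $\omega=\omega_{30k}(7,-1/30)$ is nonzero. Choose $\gamma\in H^6(\cR_{30k})$ with $\int\omega\cup\gamma\ne0$. After averaging over changes of rigidification and over $S_7$, we may assume that $\gamma$ restricts to an element of $\mathsf H^6(1/30)$. It then agrees on $\cR_{30k}^\circ$ with a multiple of $\omega_2\omega_3\omega_5$. By Lemma \ref{small} again, $\int\omega_2\omega_3\omega_5\,\omega\ne0$. The proposition follows from \eqref{product}.\qed

\end{document}
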